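\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cO}{\mathcal O}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The cylinder conjecture over prime fields in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. We prove that every $p^r$-divisible set of $p^{r+1}$ points in a projective space of any dimension over $\Fp$ is a cylinder. This is the generalized cylinder conjecture of Kurz and Mattheus for prime fields. The case of $p^2$ points in $\PG(3,p)$ was proved recently by Deng, Li and Zhang and by Sziklai. We also classify all $p^r$-divisible multisets of size $p^{r+1}$ and rank at least $r+3$; for $p\ge5$ this rank condition is sharp. As an application, every $p$-divisible set of $p^2+1$ points is an elliptic quadric.
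\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $V$ is a finite-dimensional vector space over $\Fp$. Dimensions are vector space dimensions, so points, lines and planes are subspaces of dimension $1$, $2$ and $3$.

A \emph{multiset} $M$ assigns a multiplicity $M(P)\in\mathbb Z_{\ge0}$ to each point. The \emph{weight} $M(Z)$ of a subspace $Z$ is the sum of the multiplicities of its points. The \emph{size} of $M$ is $M(V)$, and its \emph{rank} is the dimension of the span of its support. We call $M$ \emph{$\Delta$-divisible} if $M(\Pi)\equiv M(V)\pmod\Delta$ for every hyperplane $\Pi$. Equivalently, all weights of the associated linear code are divisible by $\Delta$.

Let $X$ be a $k$-dimensional subspace, and let $P_1,\dots,P_p$ be points outside $X$, not necessarily distinct. The sum of the indicator functions of the $p$ affine spaces $\langle X,P_i\rangle\setminus X$ is a \emph{cylinder with vertex $X$}. It is $p^k$-divisible and has size $p^{k+1}$.

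\subsection*{Previous results}

Ball's strong cylinder conjecture \cite{Ball} states that a $p$-divisible set of $p^2$ points in $\mathrm{AG}(3,p)$ is a cylinder. It was proved for $p\le7$ in \cite{DDMS,KM}. In November 2026 it was proved for all $p$ by Deng, Li and Zhang \cite{DLZ} and, by a different method, by Sziklai \cite{Sz}.

Kurz and Mattheus \cite{KM} conjectured that every $p^r$-divisible set of $p^{r+1}$ points, of any rank $v$, is a cylinder; see also \cite[Conjecture~11.16]{Kurz}. They proved this for $p\le5$, showed that it depends only on $p$ and $v-r$, and gave counterexamples over non-prime fields. Together with \cite{DLZ,Sz}, their reduction settles $v\le r+3$. To my knowledge, the conjecture was open for $p\ge7$ and $v\ge r+4$.

For multisets, Kiss, Mark\'o, Nagy and Somlai \cite{KMNS} showed that a $p$-divisible multiset of size $p^2$ in $\mathrm{AG}(3,p)$ is an integer linear combination of cylinders.

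\subsection*{New results}

We prove the Kurz--Mattheus conjecture for all primes.

\begin{main}\label{A}
For every prime $p$ and every $r\ge1$, every $p^r$-divisible set of $p^{r+1}$ points, of any rank, is a cylinder with an $r$-dimensional vertex.
\end{main}

Projection to a lower dimension creates multiple points, so the results for sets in $\PG(3,p)$ cannot be applied to projections. We therefore prove a stronger statement.

\begin{main}\label{B}
Let $M$ be a $p^r$-divisible multiset of size $p^{r+1}$ and rank at least $r+3$. Then $M=p^{r-k}C$ for some $0\le k\le r$ and some cylinder $C$ with a $k$-dimensional vertex.
\end{main}

Theorem~\ref{B} goes beyond \cite{DLZ,Sz} already in $\PG(3,p)$. Its conclusion fails in rank $r+2$ for all $p\ge5$ and $r\ge1$ (Example~\ref{sharp}); we do not classify the multisets of that rank. The theorem also determines the divisible sets of the next size.

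\begin{main}\label{C}
Every $p$-divisible set of $p^2+1$ points has rank four and is an elliptic quadric.
\end{main}

The new content of Theorem~\ref{C} is that the rank cannot exceed four.

\subsection*{Method and credit}

The main step is Theorem~\ref{section}, which classifies the possible large plane sections of a multiset in $\PG(3,p)$. We show that the empty lines of such a section lie on multiple components of a curve of degree $p-1$ in the dual plane. A differential identity then forces these components to be lines or a single conic.

Several ingredients come from earlier work. The hyperplane weights of Section~2 appear in \cite{BMM}. From \cite{DLZ} we take the polynomial bound on the number of empty hyperplanes, the Frobenius derivation, and the idea of comparing a Cayley--Bacharach relation with the St\"ohr--Voloch bound \cite{SV}. Sziklai \cite{Sz} uses the analogue of \eqref{flat} for the R\'edei product of the whole set. We do not assume any previously known case of the conjecture, and we use no computer calculation.

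\section{Counting}

We use two standard facts about polynomials.
\begin{enumerate}
\item[(P1)] For $j\le p-1$, the $j$th powers of linear forms over $\Fp$ span the forms of degree $j$.
\item[(P2)] Represent a nonzero function $g:\Fp^n\to\Fp$ by its reduced polynomial, of degree less than $p$ in each variable. If $\prod x_i^{\alpha_i}$ is a monomial of largest degree in it, then $\sum_x g(x)\prod x_i^{p-1-\alpha_i}\ne0$.
\end{enumerate}
Sums and products over $b\in M$ run over fixed representative vectors of the points, repeated according to multiplicity. By (P1), a $p$-divisible multiset satisfies
\begin{equation}\label{moment}
\sum_{b\in M}G(b)=0\qquad\text{for every form $G$ of degree $p-1$.}
\end{equation}

We say that $M$ has \emph{level $r$} if it is $p^r$-divisible and has size $p^{r+1}$. For such an $M$ and a hyperplane $\Pi$, put $f(\Pi)=M(\Pi)/p^r-1$. A subspace of weight zero is \emph{empty}. A hyperplane is \emph{light} if $f=0$ and \emph{heavy} if $f>0$.

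Write $[j]=(p^j-1)/(p-1)$. A subspace $Z$ of codimension $j\ge1$ lies in $[j]$ hyperplanes, and each point outside $Z$ lies in $[j-1]$ of these. Hence
\begin{equation}\label{count}
1+\sum_{\Pi\supseteq Z}f(\Pi)=p^{\,j-1-r}M(Z).
\end{equation}
Taking $Z=0$ gives $\sum_\Pi f(\Pi)=-1$. So there is an empty hyperplane, and the support lies in an affine space. Also $p^{r+1-j}$ divides $M(Z)$ for $j\le r+1$. In particular, for $r\ge1$ the restriction of $M$ to a light hyperplane has level $r-1$.

If $Z$ is empty, the \emph{projection} of $M$ from $Z$ gives each point $Z'/Z$ of $V/Z$ the multiplicity $M(Z')$. It again has level $r$.

We call $M$ a \emph{cone} if there is a point $X$ with $M(X)=0$ such that $M$ is constant on $\ell\setminus X$ for every line $\ell$ through $X$. These constants form a multiset on $V/X$, the \emph{base}. If $M$ has level $r\ge1$, the base has level $r-1$ and its rank is one less. Part (b) of the next lemma extends an observation of Blokhuis; see \cite{DDMS,KM,DLZ}.

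\begin{lemma}\label{basic}
Let $M$ have level $r$.
\begin{enumerate}
\item[(a)] Every subspace $Z$ with $0<M(Z)\le p^r$ lies in a light hyperplane.
\item[(b)] The following are equivalent: $M$ is a cone; the support contains $p$ collinear points; the empty hyperplanes have a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the left side of \eqref{count} exceeds $[j]$, while the right side is at most $p^{j-1}$.

(b) A cone has $p$ collinear support points. If a line has $p$ support points, every empty hyperplane contains its remaining point. Finally, suppose that all empty hyperplanes contain $X$. Then $M(X)=0$, and \eqref{count} for $Z=0$ and $Z=X$ gives $\sum_{\Pi\not\supseteq X}f(\Pi)=0$. The terms are nonnegative, so all vanish. By \eqref{count}, the multiplicity of a point $P\ne X$ then depends only on the line $PX$.
\end{proof}

\begin{lemma}\label{mult}
Let $M$ have level $r\ge1$. Then either all multiplicities are divisible by $p$, or all are less than $p$.
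\end{lemma}

\begin{proof}
Suppose that some multiplicity is not divisible by $p$. Choose a subspace $Z$ of least codimension $j$ with $p\nmid M(Z)$. Then $j\ge r+1$. Take an empty hyperplane $\Pi_\infty$ and project from $Z\cap\Pi_\infty$. The projection $M'$ is supported on an affine space $\Fp^j$. In this space every line has weight divisible by $p$, but some point does not. Each of the $[j]$ lines through that point contains another support point, so $p^{r+1}>[j]\ge p^{j-1}$. Thus $j=r+1$.

By (P1), every polynomial of degree at most $p-1$ on $\Fp^j$ is a linear combination of indicator functions of affine hyperplanes. An intersection of $j-1$ affine hyperplanes is a disjoint union of lines. So $M'\bmod p$ is orthogonal to all monomials of degree at most $(j-1)(p-1)$. By (P2), it is a nonzero polynomial of degree at most $p-2$.

Each empty affine hyperplane gives a linear factor of this polynomial. Including the hyperplane at infinity, $M'$ therefore has at most $p-1$ empty hyperplanes. Since its values $f(\Pi)$ sum to $-1$, the positive ones sum to at most $p-2$. Now \eqref{count}, with $j=r+1$, gives $M'(P)\le p-1$ for every point $P$. The same bound follows for $M$.
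\end{proof}

\begin{corollary}\label{small}
In a $p$-divisible multiset of size $mp$ with $m<p$, all multiplicities are divisible by $p$.
\end{corollary}

\begin{proof}
Add $(p-m)p$ to one multiplicity and apply Lemma~\ref{mult}.
\end{proof}

\section{Relations supported on a plane curve}

Let $K=\overline{\Fp}$. Let $D\subset\mathbb P^2(K)$ be a finite set, with a fixed representative vector for each point. A \emph{relation of degree $d$} on $D$ is a family $(c_a)_{a\in D}$ in $K$ such that $\sum_a c_aG(a)=0$ for all forms $G$ of degree $d$. Multiplying by the values of a form of degree $e\le d$ gives a relation of degree $d-e$.

Write $[\,\cdot,\cdot,\cdot\,]$ for the determinant on $K^3$, and $\partial_Y=\sum Y_i\,\partial/\partial u_i$. On a reduced plane curve $C$, a rational section of $\cO_C(n)$ is a homogeneous rational function of degree $n$. It is \emph{regular} at a point if, in an affine chart, it belongs to the local ring of $C$ there. The following lemma is an explicit form of classical residue duality.

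\begin{lemma}\label{residue}
Let $F$ be a squarefree form of degree $s\ge1$, and let $C$ be the curve $F=0$. Let $D\subset C$ be nonempty and carry a relation $(c_a)$ of degree $d\ge\max(s-2,0)$, with all $c_a\ne0$.
\begin{enumerate}
\item[(a)] There is a nonzero rational section $\omega$ of $\cO_C(s-3-d)$, regular outside $D$, with the following property. For $a\in D$ and $Y\in K^3$, the section $[a,u,Y]\,\omega(u)$ is regular at $a$ and takes the value $c_a\partial_YF(a)$ at $u=a$.
\item[(b)] Some point of $D$ is a smooth point of $C$. A component of degree $e$ that contains one such point contains at least $e(d+3-s)$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions are preserved by coordinate changes of determinant one, and by replacing $(a,c_a)$ with $(\lambda a,\lambda^{-d}c_a)$. So assume that $F(0,1,0)\ne0$ and that $a=(x_a,y_a,1)$, with the $x_a$ distinct. Put
\[
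Q(\xi,\eta,y)=\frac{F(\xi,y,1)-F(\xi,\eta,1)}{y-\eta},\qquad Q_a(y)=Q(x_a,y_a,y).
\]
Then $F(x,y,1)=(x-x_a)P_a+(y-y_a)Q_a$ for a polynomial $P_a$. At $a$ we have $P_a=F_x$ and $Q_a=F_y$. In the chart $z=1$, define
\[
\omega=\sum_{a\in D}c_a\omega_a,\qquad \omega_a=\frac{Q_a(y)}{x-x_a}.
\]
This is a nonzero element of $K(x)[y]$ of degree less than $s$ in $y$, so it is nonzero on $C$.

On $C$ we have $(x-x_a)\omega_a=Q_a$ and $(y-y_a)\omega_a=-P_a$. Hence $\omega_a$ is regular at all affine points other than $a$. For $Y=(Y_1,Y_2,0)$ we get
\[
[a,u,Y]\,\omega_a=\bigl((x-x_a)Y_2-(y-y_a)Y_1\bigr)\omega_a=Y_1P_a+Y_2Q_a .
\]
This gives the required value at $a$. General $Y$ follow by linearity, since both sides vanish for $Y=a$.

To treat the points at infinity, substitute
\[
\frac1{x-\xi}=\sum_{i=0}^d\frac{\xi^i}{x^{i+1}}+\frac{\xi^{d+1}}{x^{d+1}(x-\xi)}
\]
into $Q(\xi,\eta,y)/(x-\xi)$. The relation kills all terms of degree at most $d$ in $(\xi,\eta)$. Since $\deg Q\le s-1$, every other term has degree at most $s-3-d$ in $(x,y)$. So $x^{d+3-s}\omega$ is a polynomial in $1/x$, $y/x$ and the functions $1/(1-x_a/x)$. These are regular at infinity, because $(0:1:0)\notin C$. This proves (a).

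If $a\in D$ is singular on $C$, then $(x-x_a)\omega$ and $(y-y_a)\omega$ lie in the maximal ideal $(x-x_a,y-y_a)$. On any branch at $a$, dividing by the generator of smaller order shows that $\omega$ has no pole. If $a$ is smooth, (a) shows that $\omega$ has a simple pole there. On the normalization of a component of degree $e$ where $\omega\ne0$, the number of poles exceeds the number of zeros by $e(d+3-s)>0$. This proves (b).
\end{proof}

\section{Plane sections}

\begin{theorem}\label{section}
Let $2\le m\le p-1$. Let $B$ be a multiset of size $mp$ in $\PG(2,p)$, with all multiplicities less than $p$. Assume that
\begin{enumerate}
\item[(i)] every nonempty line has weight at least $m$;
\item[(ii)] if the line $u=0$ is empty, then $\sum_{b\in B}\bigl(Y(b)/u(b)\bigr)^j=0$ for all linear forms $Y$ and all $1\le j<m$.
\end{enumerate}
Then one of the following holds.
\begin{enumerate}
\item[(a)] The support of $B$ is contained in a line.
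\item[(b)] The support of $B$ contains $p$ collinear points.
\item[(c)] We have $p=2m+1$, and $B$ is the set of internal points of a nonsingular conic. Exactly $p+1$ lines are empty, and the others have weight $m$ or $m+1$.
\end{enumerate}
\end{theorem}

We work in the dual plane over $K$, with coordinates $u=(x,y,z)$. A point or a coordinate system is \emph{rational} if it is defined over $\Fp$. Let $D$ be the set of empty lines, viewed as dual points with fixed rational representatives. The weights of all lines sum to $mp(p+1)<m(p^2+p+1)$, so $D\ne\varnothing$ by (i). Put
\[
H(u)=\prod_{b\in B}u(b),\qquad \beta(u)=\sum_{b\in B}u(b)^{p-1},\qquad
\theta=x^p\partial_x+y^p\partial_y+z^p\partial_z .
\]
The derivation $\theta$ has the same form in all rational coordinates, and $\theta H=\beta H$. It kills $p$th powers, so $\theta^lG$ is the value of $\partial_Y^lG$ at $Y=u^{(p)}:=(x^p,y^p,z^p)$.

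For rational $u\ne0$, the weight of the line $u=0$ is congruent to $-\beta(u)$ modulo $p$. Hence $\beta\ne0$ by Corollary~\ref{small}.

The sums in (ii) have degree less than $p$ in $Y$, so they vanish as polynomials. For $a\in D$ we have $\beta(a+Y)=\sum_b(1+Y(b)/a(b))^{p-1}$. Therefore
\begin{equation}\label{betamult}
\beta\text{ has multiplicity at least $m$ at every point of }D.
\end{equation}
Moreover, for every $a\in\Fp^3$,
\begin{equation}\label{flat}
H(a+Y)-H(a)\text{ has no terms of degree less than $m$ in }Y.
\end{equation}
If $H(a)\ne0$, this follows from (ii) and Newton's identities. If $H(a)=0$, then at least $m$ factors of $H$ vanish at $a$, by (i).

\subsection*{Step 1: a relation on $D$}

Put $d=p-1-m$. We claim that
\begin{equation}\label{rel}
\sum_{u\in\Fp^3}H(u)G(u)=0\qquad\text{for all forms $G$ of degree $d$.}
\end{equation}
By (P1) and a rational change of coordinates, it suffices to take $G=z^d$. For fixed $(y,z)\in\Fp^2$, we have the following identity in $x$:
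\[
H(x,y,z)=H(1,0,0)(x^p-x)^m+\sum_{t\in\Fp}H(t,y,z)\bigl(1-(x-t)^{p-1}\bigr)^m.
\]
Indeed, the difference has degree less than $mp$, and it is divisible by $(x^p-x)^m$ by \eqref{flat}. Comparing coefficients of $x^{mp-m}$ shows that $\sum_tH(t,y,z)$ is given by a polynomial of degree at most $m$ in $(y,z)$. Its product with $z^d$ has degree at most $p-1$, so it sums to zero over $\Fp^2$. This proves \eqref{rel}.

The degree of $HG$ is divisible by $p-1$, and $H$ vanishes at the rational points outside $D$. So the nonzero numbers $c_a=H(a)$ form a relation of degree $d$ on $D$.

\subsection*{Step 2: a form of degree $p-1+m$}

For a form $G$, let $G_{ij}$ be the coefficient of $x^iy^j$ in $G(x,y,1)$. Write $(n)_l=n(n-1)\cdots(n-l+1)$. We construct a form $A$ of degree $p-1+m$ such that
\begin{equation}\label{thetaA}
\theta^mA=(-1)^m\beta H
\end{equation}
and, in every rational coordinate system,
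\begin{equation}\label{coeff}
(i+j)_m\,A_{ij}=(\beta H)_{ij}\qquad(i+j<p).
\end{equation}

By homogeneity, the monomials in the reduced polynomial of the function $H$ on $\Fp^3$ have degree $m$, $m+p-1$ or $m+2(p-1)$. The last degree does not occur, by \eqref{rel} and (P2). Multiply each monomial of degree $m$ by the $(p-1)$st power of one of its variables. This gives a form $A'$ of degree $p-1+m$ that agrees with $H$ on $\Fp^3$.

In any rational coordinates, $\theta^lA'\equiv z^{pl}\partial_z^lA'$ modulo $(x^p,y^p)$. Thus
\begin{equation}\label{falling}
(\theta^lA')_{ij}=(m-1-i-j)_l\,A'_{ij}\qquad(i+j<p).
\end{equation}
For $l=m-1$, the multiplier is $(m-1)!$ if $i+j=0$, and is zero if $0<i+j<m$. So the form $H-\theta^{m-1}A'/(m-1)!$ has multiplicity at least $m$ at every rational point. Its degree is $mp<m(p+1)$, so it vanishes on every rational line. There are more than $mp$ such lines, so the form is zero.

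Put $A=(-1)^mA'/(m-1)!$. Then \eqref{thetaA} holds. Equation \eqref{coeff} follows from \eqref{falling} with $l=m$, since $(m-1-n)_m=(-1)^m(n)_m$.

\subsection*{Step 3: $D$ lies on components of $\beta$ of multiplicity at least $m$}

Let $\mathcal L$ be the span of the partial derivatives of $\beta$ of order $m-2$. It is nonzero because $\deg\beta<p$. Its members have degree $d+2<p$ and are singular along $D$, by \eqref{betamult}. Let $G_0$ be their greatest common divisor.

Some member $G=G_0G_1$ has $G_1$ squarefree and coprime to $G_0$. This is clear if $\mathcal L/G_0$ consists of constants. Otherwise, take a line that avoids the finitely many base points of $\mathcal L/G_0$ and is not contained in $G_0=0$. Two general members of $\mathcal L/G_0$ define a map from this line to $\mathbb P^1$ of positive degree less than $p$. The map is separable, so a general fibre is reduced and avoids the zeros of $G_0$. Such a fibre gives $G_1$.

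Write $G=G'G''$, where $G'$ is the product of the simple irreducible factors of $G$. Suppose that $G''$ does not vanish on all of $D$. Then $(c_aG''(a))$ is a nonzero relation of degree $\deg G'-2$, supported on singular points of the reduced curve $G'=0$. This contradicts Lemma~\ref{residue}(b). So $G''$ vanishes on $D$.

Let $\Phi$ be an irreducible factor of $G''$. Then $\Phi^2\mid G_0$, so $\Phi$ divides all derivatives of $\beta$ of order $m-1$. By Euler's formula it also divides those of lower order. If $\Phi^j$ exactly divides $\beta$, then for general $Y$
\[
\partial_Y^j\beta\equiv j!\,(\partial_Y\Phi)^j\beta/\Phi^j\not\equiv0\pmod\Phi .
\]
Hence $j\ge m$.

We may therefore choose a squarefree form $F$ of least degree $s$ that vanishes on $D$ and satisfies $F^m\mid\beta$. Let $C$ be the curve $F=0$, and write
\[
\beta=F^mW,\qquad w=\deg W=p-1-ms .
\]
Note that $d\ge m(s-1)\ge2(s-1)$.

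Let $C_0$ be a component of $C$, with equation $F_0=0$ of degree $e$. Let $D_0$ be the set of points of $D\cap C_0$ that are smooth on $C$. By minimality of $s$, the numbers $c_a(F/F_0)(a)$ form a nonzero relation of degree $d-s+e\ge e-1$. It is supported on points that lie only on the component $C_0$. Lemma~\ref{residue}(b) for $F_0$ gives $D_0\ne\varnothing$. The same lemma for $F$ then gives
\begin{equation}\label{lower}
|D_0|\ge e(p+2-m-s)\ge e(s+1)>e^2 .
\end{equation}
By B\'ezout's theorem, $C_0$ equals its Frobenius conjugate. So every component of $C$ is defined over $\Fp$.

\subsection*{Step 4: the case where all components are lines}

In this case each component is the pencil of lines through a point $X$ of $\PG(2,p)$. It contains an empty line, so $B(X)=0$.

Suppose that $s=1$. The $p^2$ lines missing $X$ are nonempty and have total weight $mp^2$, so each has weight $m$. Summing over the lines through a point $P\ne X$ gives $mp+pB(P)=B(PX)+mp$. Thus $B(P)$ depends only on the line $PX$, and (b) holds.

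Suppose that $s\ge2$, so $2m\le p-1$. Let $X,X'$ correspond to two components. Since $\beta$ vanishes on both pencils, each of $X,X'$ lies on at most $m$ nonempty lines. Take $X$ as the third basis vector. Then $z^m\mid\beta$, which says that $\sum_{b\in B}G(b)=0$ for every form $G$ of degree $p-1$ whose degree in the third variable is less than $m$.

Suppose that a support point $P$ lies off $XX'$. Multiply the equations of those nonempty lines through $X$ or $X'$ that miss $P$. Then multiply by a positive power of the equation of $XX'$ to reach degree $p-1$. The resulting form has degree at most $m-1$ in the third variable, and it vanishes at every support point except $P$. This gives $p\mid B(P)$, a contradiction. So (a) holds.

\medskip
From now on, assume that $C$ has a component $C_0$ of degree $e\ge2$. We prove (c).

\subsection*{Step 5: a differential identity}

Let $\omega$ be given by Lemma~\ref{residue} for $F$ and $c_a=H(a)$. We claim that on $C_0$, as forms in $Y$,
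\begin{equation}\label{key}
\partial_Y^mA(u)=\omega(u)\,W(u)\,[u^{(p)},u,Y]\,\bigl(\partial_YF(u)\bigr)^{m-1}.
\end{equation}
Both sides have degree $p-1$ in $u$, since
\[
(s+m-p-2)+(p-1-ms)+(p+1)+(m-1)(s-1)=p-1 .
\]
Let $E(Y)$ be their difference, and put $\Lambda(Y)=[u^{(p)},u,Y]$.

\emph{First, $\Lambda$ divides $E$ over the function field of $C_0$.} The derivatives of $A$ of order $m-1$ have degree $p$, so the Euler operator kills them. Hence $\partial_Y^mA(u)$ is unchanged when a multiple of $u$ is added to $Y$. On $C_0$ it vanishes at $Y=u^{(p)}$, by \eqref{thetaA}. At the generic point of $C_0$, the vectors $u$ and $u^{(p)}$ are independent and span the kernel of $\Lambda$. So $\Lambda$ divides $\partial_Y^mA$, and hence $E$.

\emph{Second, the coefficients of $E$ are regular on $C_0$ and vanish at its rational points.} Regularity outside $D$ is clear. Let $a\in C_0$ be rational, and choose rational coordinates with $a=(0,0,1)$. Equation \eqref{coeff} for $i+j=m$, together with $\beta H=F^mWH$, gives
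\[
\partial_Y^mA(a)=H(a)W(a)\bigl(\partial_YF(a)\bigr)^m .
\]
(It suffices to check this for $Y=(Y_1,Y_2,0)$, as both sides depend only on $Y$ modulo $a$.) If $a\notin D$, then $H(a)=0$, the section $\omega$ is regular, and $\Lambda$ vanishes at $a$. So both sides of \eqref{key} vanish there. If $a\in D$, use $u^{(p)}=a+(x^p,y^p,0)$ in the chart $z=1$. By Lemma~\ref{residue}(a), $x\omega$ and $y\omega$ are regular at $a$, and $\Lambda\omega$ is regular with value $H(a)\partial_YF(a)$. So the two sides again agree at $a$.

Now consider $E/\Lambda$ on any branch of $C_0$. By Gauss's lemma, the least order of the coefficients of a form in $Y$ is additive in products. If the centre of the branch is not rational, this order is zero for $\Lambda$. If the centre is rational, move it to $(0,0,1)$. The coefficients of $\Lambda$ are then $y^p-y$, $x-x^p$ and $x^py-xy^p$, with least order $\min(\operatorname{ord}x,\operatorname{ord}y)$. The coefficients of $E$ lie in the ideal $(x,y)$, so they have at least this order.

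Thus the coefficients of $E/\Lambda$ have no poles on the normalization of $C_0$. They are sections of $\cO(-2)$, so they are zero. This proves \eqref{key}.

\subsection*{Step 6: the curve is a conic}

At a point $a\in D_0$, choose rational coordinates with $a=(0,0,1)$ and tangent line $y=0$. Locally $C_0$ is given by
\[
y=\varphi(x)=\kappa x^k+O(x^{k+1}),\qquad \kappa\ne0,\quad 2\le k\le e .
\]
We first repeat the argument of St\"ohr and Voloch. On $C_0$, Euler's formula gives
\[
\theta F_0=(\partial_yF_0)\bigl((y^p-y)-(x^p-x)\varphi'\bigr).
\]
This has order exactly $k$, since $p\nmid k-1$. So $F_0\nmid\theta F_0$, and by B\'ezout's theorem the numbers $k$ at the points of $D_0$ sum to at most $e(e+p-1)$. With \eqref{lower} we obtain $2(p+2-m-s)\le e+p-1$. Substituting $p=ms+w+1$ gives
\begin{equation}\label{SV}
w+(m-2)(s-2)+2\le e .
\end{equation}
The inequality is strict if $k>2$ at some point of $D_0$. If $m\ge3$, its left side is at least $s\ge e$, so $k=2$ at every point of $D_0$.

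In all cases \eqref{SV} gives $w<e$. So $W$ has fewer than $e^2$ zeros on $C_0$, and by \eqref{lower} we may fix $a\in D_0$ with $W(a)\ne0$. Near $a$ we have $\beta H=\varepsilon(x,y)(y-\varphi(x))^m$, with $\gamma=\varepsilon(0,0)\ne0$. Hence
\[
(\beta H)_{0,m}=\gamma,\qquad (\beta H)_{i,m-1}=0\quad(i<k),\qquad (\beta H)_{k,m-1}=-m\kappa\gamma .
\]
Since $k+m-1\le ms<p$, we can apply \eqref{coeff}. Along the curve, where $y=O(x^k)$, it gives
\[
\partial_y^mA=\gamma+O(x),\qquad
\partial_x\partial_y^{m-1}A=-\gamma\kappa k\binom{k+m-1}{m}^{-1}x^{k-1}+O(x^k).
\]

Put $Y=(Y_1,Y_2,0)$ in \eqref{key}. On each side, divide the coefficient of $Y_1Y_2^{m-1}$ by that of $Y_2^m$. We obtain
\[
m\,\frac{\partial_x\partial_y^{m-1}A}{\partial_y^mA}=-\frac{y-y^p}{x-x^p}-(m-1)\varphi'(x).
\]
The coefficients of $x^{k-1}$ give
\begin{equation}\label{congruence}
mk\equiv\bigl(1+(m-1)k\bigr)\binom{k+m-1}{m}\pmod p .
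\end{equation}

If $m=2$, this says $(k-1)(k+3)\equiv0$. Since $k\ge2$ and $p\ge2k+1$, it forces $k=2$. So $k=2$ for every $m$, and \eqref{congruence} becomes
\[
(m-1)(2m+1)\equiv0\pmod p .
\]
Since $2m\le ms\le p-1$, we conclude that $p=2m+1$, $s=e=2$ and $w=0$.

Thus $\beta$ is a constant multiple of $F^m$, where $F$ is a nonsingular quadratic form over $\Fp$. By \eqref{lower}, $D$ consists of all $p+1$ rational points of $C$. So the empty lines are exactly the tangents to a nonsingular conic in $\PG(2,p)$.

A point of that conic lies on $p$ secants, of total weight $mp$. By (i), every secant has weight $m$. The quadratic character $F(u)^m$ takes opposite values on secants and external lines, so external lines have weight congruent to $-m\equiv m+1$. An external point lies on two tangents, $m$ secants and $m$ external lines. Hence every external line has weight exactly $m+1$.

Finally, an internal point $P$ lies on $m+1$ secants and $m+1$ external lines. So $mp+pB(P)=(m+1)p$, that is, $B(P)=1$. All other points lie on tangents. This proves (c), and completes the proof of Theorem~\ref{section}.\qed

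\section{Proof of Theorems \ref{A} and \ref{B}}

\begin{proposition}\label{rank}
Let $M$ have level $r\ge1$ and rank $v\ge r+3$. Then $M$ is a cone, or all its multiplicities are divisible by $p$.
\end{proposition}

\begin{proof}
We use induction on $r$ and, for $r=1$, on $v$. Let $M$ be a counterexample, and assume that it spans $V$. By Lemmas~\ref{basic} and~\ref{mult}, all multiplicities are less than $p$, no $p$ support points are collinear, and the empty hyperplanes have no common point.

\smallskip
\emph{Case 1: $r=1$ and $v=4$.} Let $\Pi$ be a heavy plane, of weight $mp$. Then $2\le m\le p-1$. We check the hypotheses of Theorem~\ref{section} for the restriction of $M$ to $\Pi$. A nonempty line $\ell\subset\Pi$ lies in no empty plane, so \eqref{count} gives $M(\ell)\ge1+f(\Pi)=m$. This is (i), as in \cite{DDMS}.

Let $\ell\subset\Pi$ be empty, with equation $u=0$ in $\Pi$. Of the other $p$ planes through $\ell$, at most $p-m$ are nonempty. For $1\le j<m$, there is therefore a product $G$ of $p-1-j$ equations of such planes that vanishes on the support outside $\Pi$. On $\Pi$ it is a nonzero multiple of $u^{p-1-j}$. Applying \eqref{moment} to $GY^j$ gives (ii).

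Alternative (b) of Theorem~\ref{section} is excluded. Suppose that (a) holds for some heavy plane. Then some line has weight at least $2p$, and so has at least two support points. The plane spanned by this line and a support point outside it is heavy, and satisfies neither (a) nor (c). This is impossible. So every heavy plane satisfies (c).

By \eqref{count}, $\sum_{\Pi\supset P}f(\Pi)=pM(P)-1$. Thus every support point lies in a heavy plane, and $M$ is a set. Summing over its points gives
\[
\sum_\Pi f(\Pi)M(\Pi)=p^2(p-1).
\]
Only heavy planes contribute, and each has weight $p(p-1)/2$. So the positive values of $f$ sum to $2p$, and there are exactly $2p+1$ empty planes. But a heavy plane contains $p+1$ empty lines, and each lies in at least $m\ge2$ empty planes. This gives at least $2p+2$ distinct empty planes, a contradiction.

\smallskip
\emph{Case 2: $r=1$ and $v\ge5$.} Choose $v$ independent empty hyperplanes. Let $X\ne X'$ be two points, each the intersection of $v-1$ of them. The projections of $M$ from $X$ and from $X'$ have rank $v-1$, and they are not cones by Lemma~\ref{basic}(b). By induction, every line through $X$ or $X'$ has weight divisible by $p$. So each of the two points lies on at most $p$ nonempty lines, and each such line has at least two support points.

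Let $\pi_1,\dots,\pi_c$ be the planes through $\ell=XX'$ that contain support points off $\ell$. Then $c\ge2$. Let $N_i$ be the number of nonempty lines of $\pi_i$, other than $\ell$, that pass through $X$ or $X'$. There are at least two through each point, so $N_i\ge4$. Also $\sum N_i\le2p$. Let $N=N_1$ be the smallest of the $N_i$. From $(c-2)(N-4)\ge0$ we get
\[
2p\ge cN\ge4c+2N-8\ge2(c+N-2).
\]

Fix a support point $P\in\pi_1\setminus\ell$. Every other support point lies in one of $\pi_2,\dots,\pi_c$, or on one of the $N-2$ counted lines of $\pi_1$ that miss $P$. Extend each of these $c+N-3\le p-1$ subspaces to a hyperplane missing $P$. Multiplying their equations, with repetitions if needed, gives a form of degree $p-1$ that vanishes at every support point except $P$. This contradicts \eqref{moment}.

\smallskip
\emph{Case 3: $r\ge2$.} The restriction of $M$ to a light hyperplane has level $r-1$. Its multiplicities are less than $p$, and it has no $p$ collinear support points. By induction, its rank is at most $r+1$.

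Apply Lemma~\ref{basic}(a) twice to a support point. This gives a light hyperplane $\Pi$, and a hyperplane of $\Pi$ of weight $p^{r-1}$. Let $Z$ be the span of the support points in the latter. Then $Z$ is properly contained in the span of the support in $\Pi$, so $\dim Z\le r$. The support lies in an affine space, so $p^{r-1}=M(Z)\le(p-1)p^{\dim Z-1}$. Hence $\dim Z=r$.

Let $Z_1,\dots,Z_c$ be the distinct spaces $\langle Z,P\rangle$, where $P$ runs over the support points outside $Z$. Each has weight at least $p^r$. Otherwise $Z_i$ would lie in a light hyperplane, whose support would have rank greater than $\dim Z_i=r+1$. Therefore $c(p^r-p^{r-1})\le p^{r+1}-p^{r-1}$, that is, $c\le p+1$.

Every hyperplane containing $Z$ has weight at least $p^r>M(Z)$, so it contains some $Z_i$. By the Bose--Burton theorem \cite{BB}, a set of at most $p+1$ points that meets every hyperplane is a line. So the points $Z_i/Z$ form a line of $V/Z$. Hence $v=r+2$, a contradiction.
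\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We use induction on $r$. For $r=0$, the multiset is a cylinder with vertex $0$. For $r\ge1$, Proposition~\ref{rank} shows that $M=pM'$ or that $M$ is a cone with base $M'$. In both cases $M'$ has level $r-1$ and rank at least $(r-1)+3$, so the induction hypothesis applies to it. A cone over a cylinder is a cylinder whose vertex has dimension one larger, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If the rank is at least $r+3$, apply Theorem~\ref{B}; for a set we must have $k=r$. Otherwise the set lies in an affine space with at most $p^{r+1}$ points. It is then the whole of that affine space, which is a cylinder.
\end{proof}

\begin{example}\label{sharp}
This is the dual of the quadrangle configuration in \cite{BMM}. For $p\ge5$, define a multiset on $\PG(2,p)$ by
\[
M=1+\mathbf 1_{z=0}+\mathbf 1_{x=y}+\mathbf 1_{x=-y}
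-\mathbf 1_{x=z}-\mathbf 1_{x=-z}-\mathbf 1_{y=z}-\mathbf 1_{y=-z}.
\]
The four subtracted lines form a quadrilateral, and the three added lines are its diagonals. So $M\ge0$, and the four sides are empty. Lines and planes are $p$-divisible, so $M$ is $p$-divisible, of size $p^2$. The point $(0:0:1)$ has multiplicity $3$.

Taking cones $r-1$ times gives a multiset of level $r$ and rank $r+2$ that is not a multiple of $p$. Its empty hyperplanes intersect in dimension $r-1$. Every empty hyperplane of a cylinder contains the vertex, so this multiset is not of the form in Theorem~\ref{B}.
\end{example}

\section{Proof of Theorem \ref{C}}

Let $S$ be a $p$-divisible set of $p^2+1$ points spanning $V$, and put $v=\dim V$. The set $S$ contains no line, since removing one would leave a $p$-divisible set of size $p(p-1)$, contrary to Corollary~\ref{small}.

For $P\in S$, let $M_P$ be the projection of $S\setminus\{P\}$ from $P$. It has level $1$, rank $v-1$ and multiplicities less than $p$. It lies in an affine space, so $p^2\le(p-1)p^{v-2}$. Thus $v\ge4$.

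Suppose that $v\ge5$. By Theorem~\ref{B}, each $M_P$ is a cylinder whose vertex is a point $t_P/P$. The line $t_P$ has three properties:
\begin{itemize}
\item it meets $S$ only in $P$;
\item for $Q\in S\setminus\{P\}$, the plane $\langle t_P,Q\rangle$ contains at least $p$ points of $S\setminus\{P\}$;
\item a hyperplane through $P$ that does not contain $t_P$ has exactly $p+1$ points of $S$.
\end{itemize}

Given distinct $P,Q\in S$, choose $Q',Q''\in S$ with $\dim\langle t_P,Q,Q',Q''\rangle=5$. Every hyperplane containing $\langle t_P,Q,Q'\rangle$ has at least $2p+1$ points of $S$, so it contains $t_Q$. Hence $t_Q\subset\langle t_P,Q,Q'\rangle$. The same holds for $Q''$, so $t_Q\subset\langle t_P,Q\rangle$.

The lines $t_P$ therefore meet pairwise. They are not coplanar, so they have a common point $X\notin S$. Projection from $X$ is injective on $S$. Each plane $\langle X,P,Q\rangle$ has at least $p+1$ points of $S$, so the image of $S$ contains the line through any two of its points. The image is thus a subspace with $p^2+1$ points, which is impossible. Hence $v=4$.

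The rest is standard. Put $n_\Pi=|S\cap\Pi|$. Counting planes through points and through pairs of points gives
\[
\sum_\Pi(n_\Pi-1)(n_\Pi-p-1)=(p^2+1)(p+1)\bigl(p^2-(p^2+p+1)+(p+1)\bigr)=0 .
\]
All terms are nonnegative, because $n_\Pi\equiv1\pmod p$. So every plane has $1$ or $p+1$ points of $S$. If a line has $j$ points of $S$, summing over the planes through it gives $p^2+1+pj\le(p+1)^2$. Thus $j\le2$.

For odd $p$, a set of $p^2+1$ points of $\PG(3,p)$ with no three collinear is an elliptic quadric, by the theorem of Barlotti and Panella \cite{Bar,Pan}. For $p=2$, the set $S$ consists of five points with no four coplanar, which is again an elliptic quadric.\qed

\end{document}
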